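\documentclass[10pt,twocolumn,journal,twoside]{IEEEtran}
\usepackage{amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\begin{document}
\title{Propelinear 1-perfect codes from the stabilizer of a polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Krotov and Potapov proved that the Vasil'ev--Sch\"onheim construction
turns a linear code and a quadratic function into a propelinear code.
We give a short proof of this theorem, for every finite field and every
linear base code. The regular group is obtained as the stabilizer of the
polynomial that defines the code, and the proof reduces to one comparison
of coefficients.
\end{abstract}

\section{Introduction}
\IEEEPARstart{A}{linear} code is a regular orbit of a group of
translations. If other isometries of the Hamming space are allowed in
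place of translations, one arrives at the propelinear codes
\cite{RBH,PR}. If, further, the action is not required to be regular,
one gets the transitive codes. The last two classes differ even among
binary $1$-perfect codes \cite{MS:nonprop}.

Krotov and Potapov \cite{KP} showed that the construction of
Vasil'ev \cite{Vas} and Sch\"onheim \cite{Sch} gives a propelinear code
whenever the base code is linear and the switching function is quadratic.
They deduced that there are at least $\exp(cN^2)$ nonequivalent
propelinear $1$-perfect codes of each large admissible length $N$.
The earlier bounds, for binary transitive \cite{Pot} and propelinear
\cite{BMRS} codes, were exponential in $\sqrt N$.
The proof in \cite{KP} assigns an isometry to each codeword as a
translation times a product of elementary shifts. It then checks that
these isometries preserve the code, that their permutation parts depend
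additively on the underlying base codeword, and that they are closed
under composition.

In this note, we replace these checks by a different definition of the
group. The code is the zero set, within a subspace, of one polynomial
$Q$. We take the isometries, of a natural type, that preserve $Q$
\emph{as a function on the whole space}. They automatically form a group
and preserve the code. A comparison of coefficients then shows that
exactly one of them sends the zero word to a given codeword.

The resulting group is the one found in \cite{KP}, and the observation
that shifting coordinates compensates for a linear change of the
switching function is also from there. For $q=2$, related descriptions of
the symmetries and automorphisms of Vasil'ev codes appear in
\cite{ASH,MS:hom}. Deducing regularity from the triviality of a point
stabilizer is standard; it is applied to latin hypercubes built from
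quadratic functions in \cite{KP:latin}. Our contribution is to use the
stabilizer of $Q$. We are not aware of an earlier proof of the theorem
other than that of \cite{KP}.

Section~\ref{s:pre} fixes the notation. The theorem and the resulting
lower bound are stated in Section~\ref{s:main}, and the theorem is proved
in Section~\ref{s:proof}. Section~\ref{s:rem}, which is not needed for
the proof, gives an example and an extension to nonlinear base codes.

\section{Preliminaries}\label{s:pre}
Throughout, $F$ is the field with $q$ elements and $\bar 0$ is the zero
word. A code of length $n$ is a subset of $F^n$. It is \emph{linear} if
it is a subspace, and \emph{$1$-perfect} if the Hamming balls of radius
$1$ around its words partition $F^n$.

\subsection{Vasil'ev--Sch\"onheim construction}
Put $N=qn+1$. We write a word $x\in F^N$ as a $q\times n$ array
$(x_{\alpha,j})$, where $\alpha\in F$ and $1\le j\le n$, followed by one
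more symbol $z$. Let $s(x)\in F^n$ be the vector of column sums,
$s_j(x)=\sum_{\alpha}x_{\alpha,j}$. For $H\subset F^n$ and $f:H\to F$,
the code $C(H,f)$ consists of the words $x$ such that
$$
s(x)\in H,\qquad z=f(s(x))+\sum_{\alpha,j}\alpha x_{\alpha,j}.
$$
(The rows of the array are the blocks of \cite{KP}.)
If $H$ is $1$-perfect, then so is $C(H,f)$, for every $f$
\cite{Vas,Sch}; we need this only for Corollary~\ref{cor}.

\subsection{Equivalence and propelinearity}
Two codes are \emph{equivalent} if one is the image of the other under
an isometry of the Hamming space. A code $C\ni\bar 0$ is
\emph{propelinear} if some group $G$ of isometries preserves $C$ and acts
on it \emph{regularly}: for each $w\in C$, exactly one element
$\varphi_w$ of $G$ sends $\bar 0$ to $w$. In this case
$\{\varphi_w : w\in C\}=G$ is closed under composition, which is the form
of the definition used in \cite{KP}.

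\subsection{Quadratic functions}
A function on a subspace $H\subset F^n$ is \emph{quadratic} if it is the
restriction of a polynomial $P(y_1,\ldots,y_n)$ of degree at most $2$.
For fixed $c\in F^n$, the terms of degree $2$ cancel in $P(c+y)-P(y)$.
So, if $P(\bar 0)=0$, there are $b_1,\ldots,b_n\in F$, depending on $c$,
such that
\begin{equation}\label{eq:P}
P(c+y)=P(c)+P(y)+\sum_j b_jy_j \quad\mbox{for all }y\in F^n.
\end{equation}

\section{Main result}\label{s:main}
\begin{theorem}[{\cite[Theorem~1]{KP}}]\label{th}
For every subspace $H$ of $F^n$ and every quadratic function $f:H\to F$
vanishing at $\bar 0$, the code $C(H,f)\subset F^{qn+1}$ is propelinear.
\end{theorem}

For completeness, we recall how the lower bound follows.

\begin{corollary}[{\cite[Corollary~1]{KP}}]\label{cor}
For fixed $q$ and $N=(q^k-1)/(q-1)$, the propelinear $1$-perfect codes
$C(H,f)\subset F^N$ fall into at least $q^{N^2/(2q^2)-O(N\ln N)}$
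equivalence classes.
\end{corollary}
\begin{IEEEproof}
Let $H$ be a Hamming code of length $n=(N-1)/q$ and dimension $m=n-k+1$,
with information symbols $y_1,\ldots,y_m$. The $q^{m(m-1)/2}$ polynomials
$\sum_{i<j\le m}a_{ij}y_iy_j$ define distinct functions $f$ on $H$.
They give distinct codes, because the array with $c\in H$ in row $0$ and
zeros elsewhere is completed to a codeword only by $z=f(c)$. The space
$F^N$ has $N!\,(q!)^N=q^{O(N\ln N)}$ isometries
\cite[Theorem~9.2.1]{BCN}, which bounds the size of an equivalence class.
\end{IEEEproof}

\section{Proof of Theorem~\ref{th}}\label{s:proof}
Represent $f$ by a polynomial $P$ of degree at most $2$, and put
$$
Q(x)=P(s(x))+\sum_{\alpha,j}\alpha x_{\alpha,j}-z,\qquad x\in F^N.
$$
Then $C=C(H,f)$ is the set of zeros of $Q$ in the subspace
$L=\{x : s(x)\in H\}$, and $\bar 0\in C$.

A \emph{shuffle} $\pi$ permutes the entries within each column, moving
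the entry in row $\alpha$ of column $j$ to row $\pi_j(\alpha)$, and keeps
$z$. Shuffles do not change $s(x)$. Hence the maps $x\mapsto w+\pi x$,
where $w\in L$ and $\pi$ is a shuffle, form a group $\Gamma$ of
isometries preserving $L$. Let
$$
G=\{g\in\Gamma : Q(g(x))=Q(x)\mbox{ for all }x\in F^N\}.
$$
Being a stabilizer, $G$ is a group. It preserves $L$ and $Q$, and hence
$C$. It remains to show that for each $w\in C$, exactly one shuffle $\pi$
puts the map $x\mapsto w+\pi x$ in $G$.

Apply (\ref{eq:P}) with $c=s(w)$ and $y=s(x)$. Since $s(x)$ and
$Q(x)-P(s(x))$ are linear in $x$, and $Q(w)=0$, we get
\begin{align*}
Q(w+x)&=Q(w)+Q(x)+\sum_j b_js_j(x)\\
      &=P(s(x))+\sum_{\alpha,j}(\alpha+b_j)x_{\alpha,j}-z.
\end{align*}
Replacing $x$ by $\pi x$ keeps $s(x)$ and $z$ and moves $x_{\alpha,j}$ to
row $\pi_j(\alpha)$, so
\begin{equation}\label{eq:Q}
Q(w+\pi x)=P(s(x))+\sum_{\alpha,j}(\pi_j(\alpha)+b_j)x_{\alpha,j}-z.
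\end{equation}
This equals $Q(x)$ for all $x$ if and only if
$\pi_j(\alpha)+b_j=\alpha$ for all $\alpha$ and $j$. As
$\alpha\mapsto\alpha-b_j$ is a permutation of $F$, there is exactly one
such shuffle. The theorem is proved.

\section{Remarks, an example, and an extension}\label{s:rem}
\subsection{On the group $G$}
\begin{remark}
The proof does not use the way in which the coefficients $b_j$ depend on
$c$, and it never multiplies two elements of $G$. Thus it needs no
counterpart of the additivity statement in \cite[Lemma~2]{KP}, of
\cite[Lemma~6]{KP}, or of the composition formula that ends the proof
there. Equation (\ref{eq:Q}) alone does the work of
\cite[Lemmas~4 and~5]{KP}.
\end{remark}

\begin{remark}
It is essential to stabilize $Q$ and not merely $C$. If $H\ne F^n$, take
a nonzero vector $d$ orthogonal to $H$. The shuffle
$\pi_j(\alpha)=\alpha+d_j$ adds $\sum_j d_js_j(x)$ to $Q$, and this sum
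vanishes on $L$. So this shuffle preserves $C$ and fixes $\bar 0$, and
the stabilizer of $C$ in $\Gamma$ is not regular. The values of $Q$
outside $L$ exclude such shuffles from $G$.
\end{remark}

For a small example, let $q=3$, $n=1$, $H=F$, and $P(y)=y^2$. Writing
$x=(x_0,x_1,x_2,z)$ and $s=x_0+x_1+x_2$, we have
$$Q(x)=s^2+0x_0+1x_1+2x_2-z.$$
Translation by the codeword $w=(1,0,0,1)$ gives
$$Q(w+x)=s^2+2x_0+0x_1+1x_2-z.$$
The coefficients $0$, $1$, $2$ have only changed places, and there is one
way to put them back: $\varphi_w(x)=w+(x_2,x_0,x_1,z)$.

\subsection{Nonlinear base codes}
The same argument gives a little more. Let $H\ni\bar 0$ be a code on
which a group $A$ of maps $y\mapsto c+\rho y$ acts regularly, each $\rho$
being a coordinate permutation. Let $P:F^n\to F$ be any function such
that $P(\bar 0)=0$ and $P(a(y))-P(y)$ is affine on $F^n$ for every
$a\in A$. Then $C(H,P|_H)$ is propelinear.

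Indeed, keep the definitions of $Q$ and $L$, but let $\pi$ move the entry
in cell $(\alpha,j)$ to cell $(\pi_j(\alpha),\rho(j))$, so that
$s(\pi x)=\rho s(x)$. Let $\Gamma$ be the group of the maps
$x\mapsto w+\pi x$ whose action $y\mapsto s(w)+\rho y$ on column sums
belongs to $A$. It preserves $L$. A codeword $w$ determines $\rho$, by
the regularity of $A$, and
$$P(s(w)+\rho y)=P(s(w))+P(y)+\sum_j b_jy_j$$
for some $b_j$. This gives (\ref{eq:Q}) again, so the stabilizer of $Q$
in $\Gamma$ is regular on the code.

For $q=2$ and $P=0$, this is the known fact that the Vasil'ev
construction preserves propelinearity \cite{RPB}. The condition on $P$ is
a whole-space version of the condition in \cite[Problem~1]{KP} and of the
binary transitivity criterion in \cite{MS:hom}.

\end{document}
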